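\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Gab}{G - a,b}
\newcommand{\ex}{\varepsilon}
\newcommand{\R}{\mathbb R}

\title{A short proof that graphs of 20 edges are $2$--apex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattman proved that a graph with at most 20 edges can be made planar by deleting at most two vertices, and so is not intrinsically knotted. We give a short proof that relies only on Kuratowski's theorem and uses no list of small non--planar graphs. The main step is a count on a subdivided $K_{3,3}$, in which the threshold of 21 edges appears as $9 + 6 \cdot 2$.
\end{abstract}

\maketitle

\section{Introduction}
A graph is intrinsically knotted, or IK, when each of its tame embeddings in $\R^3$ has a knotted cycle. It is $k$--apex when some set of at most $k$ vertices can be removed so as to leave a planar graph. The two notions are related by the following result of Blain et al.\ and of Ozawa and Tsutsumi, in which $*$ is the join.

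\begin{prop}[\cite{BBFFHL}, \cite{OT}] \label{propjoin}
If $H$ is planar, then $H * K_2$ is not IK.
\end{prop}

Johnson, Kidwell, and Michael~\cite{JKM} proved the next theorem for triangle--free graphs, and Mattman~\cite{M} proved it in general. Our purpose is to give a simpler proof.

\begin{theorem}[\cite{M}] \label{thmain}
Every graph with at most 20 edges is $2$--apex.
\end{theorem}

The graph $K_7$ shows that the bound is sharp. A $2$--apex graph is a subgraph of $H * K_2$ for some planar $H$, so Proposition~\ref{propjoin}, which we use nowhere else, yields

\begin{cor}[\cite{JKM}, \cite{M}]
No graph with fewer than 21 edges is IK.
\end{cor}

The only earlier proof of Theorem~\ref{thmain} that we know of is the one in \cite{M}. The later classification of the 21 edge obstructions by Barsotti and Mattman~\cite{BM} takes the theorem as an input. The proof in \cite{M} lists several dozen non--planar graphs that could remain when two vertices are deleted and, for each order up to thirteen, examines the ways of putting the two vertices back.

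We replace that list by two lemmas on the excess, the number of edges minus the number of vertices, of the graph that remains. Under mild degree conditions, excess at most three forces the original graph to have 21 edges (Lemma~\ref{lemcount}), while excess four forces the remaining triangles to share an edge (Lemma~\ref{lemtri}). The first lemma also shows that graphs of 14 edges are $1$--apex. This restricts the degrees in a smallest counterexample and leaves only the orders nine, ten, and eleven.

Several ingredients come from earlier work, although all are proved here. The claim about stars in the proof of Lemma~\ref{lemcount} is a form of Mattman's lemma on generalised $K_{3,3}$'s \cite[Section 2.1]{M} and of the ``nearness'' criterion in \cite[Section 2]{BM}. The 14 edge bound is contained in the classification in \cite{BM} of the minor minimal non--apex graphs with at most 16 edges, and that paper uses it to restrict degrees, as we do. Counting the edges lost to smoothing, and using a triangle to exclude a subdivided $K_{3,3}$, are basic tools of Lee, Kim, Lee, and Oh~\cite{LKLO}. To our knowledge, the new points are the count in Lemma~\ref{lemcount} and the arguments for orders eight through ten.

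The rest of the paper is a single section, which proves Theorem~\ref{thmain}.

\section{Graphs on at most twenty edges}
We first prove the two lemmas and dispose of graphs of small order. We then establish the 14 edge bound and describe a smallest counterexample. Each of its three possible orders is excluded in a subsection of its own.

\subsection{Definitions and Lemmas}
Graphs are finite and simple unless we say otherwise. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges, $d(v)$ for the degree of $v$ in $G$, and $\delta(G)$ for the minimum degree. A {\bf $j$--vertex} is a vertex of degree $j$. Deleting a vertex set $S$ gives $G - S$, written $\Gab$ when $S = \{a,b\}$.

By Kuratowski's theorem~\cite{K}, every non--planar graph contains a subdivision of $K_5$ or $K_{3,3}$, which we call a {\bf Kuratowski subgraph}. The five or six vertices of degree greater than two in this subgraph are its {\bf branch vertices}, and the others are its {\bf subdivision vertices}.

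To {\bf smooth} a $2$--vertex of a multigraph is to replace it and its two edges by a single edge, or to erase it if its only edge is a loop. This lowers the number of edges by one and changes no other degree. Any loops or repeated edges that arise have no bearing on planarity and may be discarded afterwards. If $G'$ comes from $G$ by a smoothing, or by deleting a vertex of degree at most one, and $G' - S$ is planar, then so is $G - S$. Thus these operations preserve the property of not being $k$--apex.

\begin{defn}
The {\bf excess} of a graph $H$ is
\[
\ex(H) = \|H\| - |H| = \frac12 \sum_{v \in V(H)} \bigl(d_H(v) - 2\bigr).
\]
\end{defn}

When $\delta(H) \geq 2$, no term of the sum is negative. In that case, if $H$ contains a subdivided $K_5$, then $\ex(H) \geq 5$.

\begin{lemma} \label{lemcount}
Let $k \in \{1,2\}$ and let $G$ be a graph that is not $k$--apex, with $\delta(G) \geq 3$. If $k = 2$, assume also that no $4$--vertex is adjacent to two $3$--vertices. If some set $S$ of $k$ vertices has $\delta(G-S) \geq 2$ and $\ex(G-S) \leq 3$, then $\|G\| \geq 9 + 6k$.
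\end{lemma}

\begin{proof}
The non--planar graph $G - S$ must contain a subdivision $K$ of $K_{3,3}$. The six branch vertices already contribute at least three to the excess. So they have degree exactly three in $G-S$, and all other vertices have degree two there. Hence $K$ is a component of $G - S$, and any other component is a cycle.

Define the {\em star} of a branch vertex $x$ to consist of $x$ and the subdivision vertices on the three subdivided edges at $x$. We claim that each $a \in S$ has a neighbour in every star. Let the two sides of $K$ be $x_1,x_2,x_3$ and $y_1,y_2,y_3$, and suppose $a$ has no neighbour in the star of $x_1$. The graph $K - y_1$ consists of a cycle through $x_2,y_2,x_3,y_3$, the star of $x_1$ attached to $y_2$ and $y_3$, and two possibly trivial paths hanging from $x_2$ and $x_3$. Draw the star inside the cycle and the hanging paths outside. All neighbours of $a$ in $K - y_1$ then lie on the outer face, so $a$ can be added to the drawing. Each cycle component of $G-S$ spans, with $a$, a subgraph of a wheel, which meets the rest only at $a$. Thus deleting $y_1$ and $S \setminus \{a\}$ from $G$ leaves a planar graph. This contradiction proves the claim.

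Give each branch vertex $x$ a charge of $d(x) - 3$ and each subdivision vertex $u$ a charge of $d(u) - 1$, with degrees taken in $G$. The total charge is the number of edges between $K$ and $S$ plus the number $s$ of subdivision vertices. As $\|K\| = 9 + s$, the total is at most $\|G\| - 9$.

A subdivision vertex $u$ has degree three or four in $G$, the latter only if $k = 2$. Let $u$ send one unit to each end of the subdivided edge on which it lies. If $d(u) = 4$, let it send its third unit to an adjacent branch vertex of degree three, if there is one. By hypothesis there is at most one. No charge becomes negative, so it suffices to show that each branch vertex $x$ ends with at least $k$ units.

By the claim, at least $k$ edges join $S$ to the star of $x$. The vertex $x$ holds one unit for each such edge at $x$ itself, and at least one for each subdivision vertex in its star. This makes at least $k$ units, unless $k = 2$, $d(x) = 3$, and the star has just one subdivision vertex $u$, which is adjacent to both vertices of $S$. But then $u$ is a $4$--vertex adjacent to $x$, and it has sent $x$ two units.
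\end{proof}

\begin{lemma} \label{lemtri}
Let $H$ be non--planar with $|H| \leq 8$, $\delta(H) \geq 2$, and $\ex(H) = 4$. Then some edge lies in every triangle of $H$.
\end{lemma}

\begin{proof}
As $\ex(H) < 5$, there is a subdivision $K$ of $K_{3,3}$ in $H$. A second component would need three more vertices, so $H$ is connected. Extend $K$ to a spanning subgraph by attaching the missing vertices one at a time, each by a single edge. This subgraph has no triangle. It has excess three, so it omits exactly one edge of $H$, and every triangle uses that edge.
\end{proof}

\subsection{Eight or fewer vertices}
For small orders it is easiest to look at the complement.

\begin{prop} \label{propsmall}
Let $k \in \{1,2\}$. If $|G| \leq 6 + k$ and $\|G\| \leq 8 + 6k$, then $G$ is $k$--apex.
\end{prop}

\begin{proof}
By adding isolated vertices, we may assume that $G$ has $n = 6 + k$ vertices. Its complement has at least $n$ edges, since $21 - 14 = 7$ and $28 - 20 = 8$. As $3$ does not divide $n$, some component of the complement is neither a tree nor a triangle. That component has a cycle and at least four vertices, so it contains a path $P$ on four vertices.

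Since $P$ is self--complementary, its vertices induce in $G$ a subgraph of a path. Together with any two further vertices, they induce a graph isomorphic to a subgraph of $P * K_2$, which is planar. Delete the other $k$ vertices.
\end{proof}

\subsection{Fourteen edges and minimal counterexamples}

\begin{defn}
Let $k \in \{1,2\}$. Among the graphs with at most $8 + 6k$ edges that are not $k$--apex, a {\bf minimal $k$--counterexample} is one with the fewest vertices and, subject to that, the most edges.
\end{defn}

Such a graph $G$ has $\delta(G) \geq 3$, as otherwise we could delete or smooth a vertex. By Proposition~\ref{propsmall}, $|G| \geq 7 + k$. In particular $G$ is not complete, so $\|G\| = 8 + 6k$, as otherwise we could add an edge.

\begin{prop} \label{prop14}
Every graph with at most 14 edges is $1$--apex.
\end{prop}

\begin{proof}
If not, let $a$ be a vertex of maximum degree in a minimal $1$--counterexample $G$. Either $|G| \geq 9$ and $d(a) \geq 3$, or else $|G| = 8$ and, since the degrees sum to 28, $d(a) \geq 4$. So $\ex(G - a) = 15 - |G| - d(a) \leq 3$. Also $\delta(G-a) \geq 2$, and Lemma~\ref{lemcount} gives the contradiction $\|G\| \geq 15$.
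\end{proof}

From now on, suppose that Theorem~\ref{thmain} is false and fix a minimal $2$--counterexample $G$. Let $n = |G|$, let $n_j$ be the number of $j$--vertices, and, for distinct vertices $a$ and $b$, let $e(a,b)$ be the number of edges that meet $\{a,b\}$.

\begin{lemma} \label{lemmin}
The graph $G$ has the following properties.
\begin{enumerate}
\item Every degree is $3$, $4$, or $5$. A $5$--vertex is adjacent to no $3$--vertex, and a $4$--vertex to at most one. Every $3$--vertex is adjacent to a $4$--vertex.
\item We have $n_3 \leq n_4$, $\; n_5 - n_3 = 40 - 4n$, and $9 \leq n \leq 11$.
\item Suppose no $3$--vertex is adjacent to both $a$ and $b$, as is the case when $d(a) = 5$. Then $e(a,b) \leq 18 - n$. If equality holds and $n \leq 10$, then some edge lies in every triangle of $\Gab$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ be a vertex with $c$ neighbours of degree three. The graph $G - v$ is not $1$--apex. Smoothing those $c$ neighbours leaves $20 - d(v) - c$ edges, so $d(v) + c \leq 5$ by Proposition~\ref{prop14}. This gives the first two sentences. It also shows that a $3$--vertex has a neighbour of larger degree, and that neighbour cannot be a $5$--vertex.

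(2) By (1), $n_3 \leq n_4$, so the average degree $40/n$ is at least $7/2$ and $n \leq 11$. We saw above that $n \geq 9$. The equation is the degree sum.

(3) Here $\delta(\Gab) \geq 2$ and $\ex(\Gab) = 22 - n - e(a,b)$. Since $\|G\| = 20$, Lemma~\ref{lemcount} shows that this excess is at least four. If it equals four and $n \leq 10$, then Lemma~\ref{lemtri} applies.
\end{proof}

In the remaining subsections, (1), (2), and (3) refer to the parts of Lemma~\ref{lemmin}.

\subsection{Nine vertices}

\begin{prop} \label{prop9}
The graph $G$ does not have nine vertices.
\end{prop}

\begin{proof}
Suppose $n = 9$. By (2), $n_5 \geq 4$, and by (3) any two $5$--vertices are adjacent. Let $Q$ be a set of four $5$--vertices, and let $R$ be the subgraph induced by the other five vertices. There are six edges within $Q$ and eight leaving it, so $\|R\| = 6$. The degrees in $G$ of the vertices of $R$ sum to 20. So either all of them are $4$--vertices, or one is a $5$--vertex, which is then adjacent to all of $Q$ and has just one neighbour in $R$.

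Suppose $R$ contains a triangle $T$. If $R$ has a $5$--vertex $b$, then $b$ is not in $T$, and we take any $a \in Q$. Otherwise, since $\|R\| > 3$, some $4$--vertex $b$ of $R$ outside $T$ has a neighbour in $R$, and we take $a \in Q$ not adjacent to $b$. Either way $e(a,b) = 9$, yet $\Gab$ contains the disjoint triangles $T$ and $Q \setminus \{a\}$. This contradicts (3).

So $R$ has no triangle. It has no $5$--cycle either, as the sixth edge would be a chord and create a triangle. Hence $R$ is bipartite, and having six edges it is $K_{2,3}$. Each of its vertices has at least two neighbours in $R$ and is therefore a $4$--vertex. Now delete the two vertices on the smaller side of $R$. The other three drop to degree two, so only the four vertices of $Q$ could be branch vertices. What remains is thus planar, a contradiction.
\end{proof}

\subsection{Ten vertices}
We first reduce to a regular graph with no $K_{2,3}$ subgraph.

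\begin{lemma} \label{lem10}
If $n = 10$, then $G$ is $4$--regular and no two vertices have three common neighbours.
\end{lemma}

\begin{proof}
By (2), $n_5 = n_3 \leq n_4$, so $n_3 \leq 3$. A $5$--vertex $a$ has four non--neighbours, one of which, $b$, must then have degree at least four. This gives $e(a,b) \geq 9$, contrary to (3). Hence $n_5 = n_3 = 0$.

Suppose $a$ and $b$ are both adjacent to $x$, $y$, and $z$, and let $R$ be the set of the other five vertices. In $\Gab$ the vertices $x,y,z$ have degree two, so a Kuratowski subgraph has all its branch vertices in $R$. It is therefore a subdivided $K_5$ and uses every edge of $G$ that meets $R$. So neither $a$ nor $b$ has a neighbour in $R$, and $ab$ must be an edge.

Now in $G - x,y$ the triangle $abz$ meets the rest of the graph only at $z$. A Kuratowski subgraph of $G - x,y$, being $2$--connected, avoids $a$ and $b$, and so has at most two edges at $z$. Again its branch vertices lie in $R$, so neither $x$ nor $y$ has a neighbour in $R$. It follows that $a,b,x,y,z$ span a $K_5$. Then $G = K_5 \sqcup K_5$, which is $2$--apex, a contradiction.
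\end{proof}

\begin{prop} \label{prop10}
The graph $G$ does not have ten vertices.
\end{prop}

\begin{proof}
Suppose $n = 10$. By Lemma~\ref{lem10}, each edge is in at most two triangles, and $e(a,b) = 8$ whenever $a$ and $b$ are non--adjacent. So, by (3), each of the 25 non--adjacent pairs is disjoint from at most two triangles. On the other hand, each triangle meets $3 \cdot 5 = 15$ of these pairs and is disjoint from the other ten. Hence $G$ has at most $50/10 = 5$ triangles, and some vertex $a$ lies in at most one.

The four neighbours of $a$ then span at most one edge, so they send at least ten edges to the five non--neighbours of $a$. By Lemma~\ref{lem10}, each non--neighbour receives at most two. Equality must hold throughout. Thus the neighbours $x,y,p,q$ of $a$ span exactly one edge, say $xy$, and the non--neighbours induce a $2$--regular graph, which is a $5$--cycle $C$. Each of $x$ and $y$ has two neighbours on $C$.

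Draw $C$ as a circle and regard these two pairs of neighbours as chords. Suppose the chords cross. Then one of the arcs cut off by the chord of $x$ has a single interior vertex $m$, which is adjacent to $y$. So $x$ and $m$ have three common neighbours, namely $y$ and the ends of that arc, contrary to Lemma~\ref{lem10}. The chords therefore do not cross, although they may share one or both ends. We can then draw $x$ and $y$ inside $C$, along with the edge $xy$ and their edges to $C$. Placing $p$ outside $C$ gives a planar drawing of $G - a,q$, a contradiction.
\end{proof}

\subsection{Eleven vertices}

\begin{prop} \label{prop11}
The graph $G$ does not have eleven vertices.
\end{prop}

\begin{proof}
Suppose $n = 11$. A $5$--vertex $a$ and any non--neighbour $b$ would have $e(a,b) \geq 8$, contrary to (3). So $n_5 = 0$, and (2) gives $n_3 = 4$ and $n_4 = 7$.

By (1), some $4$--vertex $a$ is adjacent to a $3$--vertex $v$, and to no other $3$--vertex. The vertex $a$, its three other neighbours, and the two other neighbours of $v$ account for at most six of the seven $4$--vertices. So there is a $4$--vertex $b \neq a$ adjacent to neither $a$ nor $v$. Then no $3$--vertex is adjacent to both $a$ and $b$, and $e(a,b) = 8$, contrary to (3).
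\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
If the theorem fails, then by Lemma~\ref{lemmin} a minimal $2$--counterexample has nine, ten, or eleven vertices. Propositions~\ref{prop9}, \ref{prop10}, and \ref{prop11} exclude all three.
\end{proof}

\begin{thebibliography}{BBFFHL}

\bibitem[BM]{BM}
J.~Barsotti and T.W.~Mattman,
{\em Graphs on 21 edges that are not $2$--apex},
Involve {\bf 9} (2016), 591--621.

\bibitem[BBFFHL]{BBFFHL}
P.~Blain, G.~Bowlin, T.~Fleming, J.~Foisy, J.~Hendricks, and J.~LaCombe,
{\em Some results on intrinsically knotted graphs},
J. Knot Theory Ramifications {\bf 16} (2007), 749--760.

\bibitem[JKM]{JKM}
B.~Johnson, M.E.~Kidwell, and T.S.~Michael,
{\em Intrinsically knotted graphs have at least 21 edges},
J. Knot Theory Ramifications {\bf 19} (2010), 1423--1429.

\bibitem[K]{K}
K.~Kuratowski,
{\em Sur le probl\`eme des courbes gauches en topologie},
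Fund. Math. {\bf 15} (1930), 271--283.

\bibitem[LKLO]{LKLO}
M.~Lee, H.~Kim, H.J.~Lee, and S.~Oh,
{\em Exactly fourteen intrinsically knotted graphs have 21 edges},
Algebr. Geom. Topol. {\bf 15} (2015), 3305--3322.

\bibitem[M]{M}
T.W.~Mattman,
{\em Graphs of 20 edges are $2$--apex, hence unknotted},
Algebr. Geom. Topol. {\bf 11} (2011), 691--718. arXiv:0910.1575.

\bibitem[OT]{OT}
M.~Ozawa and Y.~Tsutsumi,
{\em Primitive spatial graphs and graph minors},
Rev. Mat. Complut. {\bf 20} (2007), 391--406.

\end{thebibliography}

\end{document}
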